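\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Einstein's viscosity formula for spheres in a bounded container}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Einstein's formula for a suspension of rigid spheres centered on a cubic lattice in a bounded container. The error is quadratic in the volume fraction $\phi$, uniformly in the number of particles, which improves the exponent $3/2$ of Haines and Mazzucato. The proof rests on one observation: a suitable linear combination of the classical flows around three concentric spheres vanishes outside the largest sphere. This single test field yields both the upper and the lower bound on the effective viscosity. We also show that the statement of Haines and Mazzucato needs two corrections, concerning the definition of $\phi$ and the limit of touching spheres, and we determine the range of parameters in which it holds.
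\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{EINSTEIN'S VISCOSITY FORMULA}{EINSTEIN'S VISCOSITY FORMULA}

\section{Introduction}

The aim of this note is to derive Einstein's viscosity formula in a bounded container from the explicit flow around one sphere and the Cauchy--Schwarz inequality.

Einstein \cite{einstein} predicted that rigid spheres occupying a small fraction $\phi$ of a fluid of viscosity $\eta$ raise its viscosity to
\begin{equation}\label{einstein}
\hat\eta\approx\eta\left(1+\frac52\phi\right).
\end{equation}
Keller, Rubenfeld, and Molyneux \cite{krm} justified \eqref{einstein} by extremum principles. Haines and Mazzucato \cite{hm} considered a container of radius $R$ holding $N$ spheres of radius $a<\frac12$, centered on the unit cubic lattice. Their main result \cite[Theorem 3.1]{hm} asserts that
\begin{equation}\label{hm}
\left|\hat\eta-\eta\left(1+\frac52\phi\right)\right|\le C\eta\,\phi^{3/2},
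\end{equation}
with $C$ independent of $a$ and $N$. Their argument estimates the boundary tractions by means of integral equations.

Nonperiodic suspensions were later treated by Niethammer and Schubert \cite{ns} and by Hillairet and Wu \cite{hw}, who used the method of reflections, and by G\'erard-Varet and H\"ofer \cite{gvho}, who built on the test function method of \cite{gv}. The $\phi^2$ correction was analyzed by G\'erard-Varet and Hillairet \cite{gvhi}. The shortest proofs known to us, and the closest to ours, are the variational one of \cite{krm} (see also Hashin \cite{hashin} for elastic composites) and that of Duerinckx and Gloria \cite{dg} for general random suspensions. Both enclose each particle in a cell and bound the energy by two auxiliary problems, one with the velocity and one with the traction prescribed on the cell boundary. These problems are solved exactly in \cite{krm}, and are compared with the whole-space problem through elliptic estimates in \cite{dg}.

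We will prove that, for all $R>1$ and $0<a<\frac12$,
\begin{equation}\label{goal}
\left|\hat\eta-\eta\left(1+\frac52\phi\right)\right|\le C K^4\eta\,\phi^{2},
\qquad K:=\min\left\{R,\frac1{1-2a}\right\},
\end{equation}
where $C$ is an absolute constant and $\phi$ is the fraction of the container filled by the spheres. In particular, \eqref{hm} holds with exponent $2$ and a constant independent of $a$ and $N$ for $a\le a_0$, where $a_0<\frac12$ is arbitrary. In each fixed container it holds on the whole range $0<a<\frac12$.

Estimate \eqref{goal} departs from the statement printed in the arXiv version of \cite{hm} in two respects, and in each of them that statement is false. First, the volume fraction is identified there with $\phi_0:=\frac{4\pi}3a^3$, which exceeds $\phi$ by an amount of order $\phi_0/R$. With $\phi_0$ in place of $\phi$, \eqref{hm} fails in every fixed container as $a\to0$. Second, one constant is claimed for all $R$ and all $\phi_0<\frac\pi6$, that is, all $a<\frac12$. But $\hat\eta$ is unbounded on this range, as lubrication theory suggests \cite{fa}. We prove both claims in Section \ref{sec_range}. We also show there that \eqref{goal} implies \eqref{hm}, under either definition of the volume fraction, on every set of parameters where \eqref{hm} is true for all imposed strains.

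A quadratic error is to be expected from the works cited above, and our contribution is the proof. It needs no cell problem, dual variational principle, cutoff function, divergence corrector, lattice sum, or singular integral. Unlike the method of \cite{dg}, it is specific to well-separated spheres. Several of its ingredients are classical. Lemma \ref{lem_single} is a weak form of Einstein's solution, or of Eshelby's solution for a spherical inclusion \cite{eshelby}, and the same identity is used in \cite{gvho}. The use of orthogonality to bound an energy from both sides goes back to Prager and Synge \cite{ps}. The cancellation of a far field by concentric layers is familiar from electrostatic screening and from elastic cloaking (see, for example, \cite{fielding}). We have not found in the literature the test field of Lemma \ref{lem_W}, on which the simplification depends.

Sections \ref{sec_setup} and \ref{sec_outline} describe the model and the plan of the proof. The test field is constructed in Section \ref{sec_test}. In Section \ref{sec_error} we use it to prove \eqref{goal}, and then discuss the range of validity of \eqref{hm}.

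We use the following notation. We write $B_r:=B(0,r)$, and $\chi_r$ for the characteristic function of $B_r$. For matrices, $A:B:=\sum_{ij}A_{ij}B_{ij}$ and $|A|^2:=A:A$. For vector fields, we set
\[
e(v):=\tfrac12\left(\nabla v+\nabla v^T\right),\qquad
\langle v,z\rangle:=\int_{\R^3}e(v):e(z)\,dx,\qquad
\|v\|^2:=\langle v,v\rangle .
\]
The space of divergence-free fields in $(H^1(\R^3))^3$ is denoted by $V$, and $V_\Omega$ consists of those that vanish outside $\Omega$. The letter $C$ stands for positive absolute constants.

\subsection{Preliminaries}\label{sec_setup}

We work with the model of \cite{hm}. The container $\Omega\subset\R^3$ is a smooth bounded domain, and the particles $B^l=B(x^l,a)$, $l=1,\dots,N$, have disjoint closures contained in $\Omega$. Set
\[
\Omega_B:=\bigcup_lB^l,\qquad \Omega_F:=\Omega\setminus\overline{\Omega}_B,\qquad \phi:=\frac{|\Omega_B|}{|\Omega|}.
\]
Given a symmetric traceless matrix $\epsilon\ne0$, the velocity $u$ and the pressure $p$ satisfy
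\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
\eta\Delta u=\nabla p,\quad\nabla\cdot u=0, & x\in\Omega_F,\\[2pt]
u=v^l+\omega^l\times(x-x^l), & x\in \overline{B^l},\\[2pt]
u=\epsilon x, & x\in\partial\Omega,\\[2pt]
\int_{\partial B^l}\sigma n\,dS=0,\quad\int_{\partial B^l}\sigma n\times(x-x^l)\,dS=0, & l=1,\dots,N.
\end{array}\right.
\end{equation}
Here $\sigma=-pI+2\eta e(u)$, and the vectors $v^l,\omega^l$ are unknowns. As is standard, this problem has a solution that is smooth in $\overline\Omega_F$, and $u$ is unique. The effective viscosity is defined through the rate of dissipation:
\[
\hat\eta:=\frac{\eta}{|\Omega|\,|\epsilon|^2}\int_{\Omega_F}|e(u)|^2\,dx .
\]

Let $w:=\epsilon x-u$, extended by zero outside $\Omega$. Then $w\in V_\Omega$ and $e(w)=\epsilon$ in $\Omega_B$. Since $\int_\Omega\epsilon:e(z)\,dx=0$ for every $z\in V_\Omega$, expanding $|e(u)|^2=|\epsilon-e(w)|^2$ gives
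\begin{equation}\label{excess}
\frac{\hat\eta}{\eta}-1=\frac{\|w\|^2}{|\Omega|\,|\epsilon|^2}.
\end{equation}
If $z\in V_\Omega$ and $e(z)=0$ in $\Omega_B$, then $z$ is a rigid motion on each particle. When we integrate $(\nabla\cdot\sigma)\cdot z=0$ by parts over $\Omega_F$, the boundary terms therefore vanish by the last line of \eqref{pde}. Thus $\int_\Omega e(u):e(z)\,dx=0$, that is,
\begin{equation}\label{orth}
\langle w,z\rangle=0\qquad\text{for all $z\in V_\Omega$ with $e(z)=0$ in $\Omega_B$.}
\end{equation}

The \emph{lattice suspension} of \cite{hm} is the case in which $\Omega=B_R$ with $R>1$, the $x^l$ are the points of $\Z^3\cap B_{R-1}$, and $0<a<\frac12$. The unit cubes centered at the $x^l$ are contained in $B_{R-1/8}$ and, if $R>2$, they cover $B_{R-2}$. Comparing volumes, and using $N\ge1$ when $R\le12$, we find that $\phi/\phi_0=N/|\Omega|$ satisfies
\begin{equation}\label{count}
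\frac1{8R}\le1-\frac{\phi}{\phi_0}\le\frac6R,\qquad \phi_0\le C\phi .
\end{equation}

\subsection{Outline}\label{sec_outline}

Outside a sphere of radius $r$, the disturbance $U_r$ caused by that sphere is the sum of two fixed fields with coefficients $r^3$ and $r^5$. So $r^{-3}U_r$ is an affine function of $r^2$ there, and its second difference in $r^2$ has compact support. We place one copy of this second difference around each particle. The copies do not overlap, so the energy of their sum is explicit. By \eqref{orth}, the sum is a multiple of $w$ plus an orthogonal remainder, and the Cauchy--Schwarz inequality shows that the remainder is small.

\section{Constructing the test field}\label{sec_test}

Let $h(x):=(x\cdot\epsilon x)/|x|^5$. This function is homogeneous of degree $-3$. It is harmonic for $x\neq0$, being the Kelvin transform of the harmonic polynomial $x\cdot\epsilon x$. For $r>0$, define
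\begin{equation}\label{Ur}
U_r(x):=\begin{cases}
\epsilon x, & |x|\le r,\\[2pt]
\frac52r^3h\,x+\frac12r^5\nabla h, & |x|>r.
\end{cases}
\end{equation}
Then $\epsilon x-U_r$ is Einstein's flow around $B_r$. We recall the proof of the one property of it that we need.

\begin{lemma}\label{lem_single}
The field $U_r$ belongs to $V$, and
\begin{equation}\label{weak}
\langle U_r,v\rangle=\frac52\int_{B_r}\epsilon:e(v)\,dx\qquad\text{for all }v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla h=2\epsilon x/|x|^5-5h\,x/|x|^2$, the two expressions in \eqref{Ur} agree on $\partial B_r$. We have $\nabla\cdot(hx)=3h+x\cdot\nabla h=0$, $\Delta h=0$, and $\operatorname{tr}\epsilon=0$, so $U_r$ is divergence free. It decays like $|x|^{-2}$ and its gradient like $|x|^{-3}$. Hence $U_r\in V$.

Outside $B_r$ we have $\Delta U_r=\nabla P$ with $P:=5r^3h$, because $\Delta(hx)=2\nabla h$. The two terms of $U_r$ are homogeneous of degrees $-2$ and $-4$, so $(x\cdot\nabla)U_r=-4U_r+Px$ there. With $n=x/r$, the exterior limit of $\partial_nU_r-Pn$ on $\partial B_r$ is therefore $-4\epsilon n$. Green's formula gives
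\[
\int_{|x|>r}\left(\nabla U_r:\nabla v-P\,\nabla\cdot v\right)dx
=4\int_{\partial B_r}\epsilon n\cdot v\,dS=4\int_{B_r}\epsilon:e(v)\,dx
\]
for smooth compactly supported $v$, and by density for all $v\in(H^1(\R^3))^3$. Now take $v\in V$ and add the integral over $B_r$, where $\nabla U_r=\epsilon$. We obtain $\int_{\R^3}\nabla U_r:\nabla v\,dx=5\int_{B_r}\epsilon:e(v)\,dx$. The left side equals $2\langle U_r,v\rangle$, since $\int_{\R^3}\nabla U_r:\nabla v^T dx=\int_{\R^3}(\nabla\cdot U_r)(\nabla\cdot v)\,dx=0$.
\end{proof}

\begin{lemma}\label{lem_W}
Let $0<a<c$ and $\lambda:=(a/c)^3$. There exist a field $W\in V$ and a function $\rho$, both vanishing outside $B_c$, and a number $\kappa$ such that
\begin{itemize}
\item[\rm(i)] $W=\kappa\,\epsilon x$ in $B_a$, with $\kappa\ge(1-a/c)^2$ and $0\le1-\kappa\le5\lambda$;
\item[\rm(ii)] $\langle W,v\rangle=\frac52\int_{B_c}\rho\,\epsilon:e(v)\,dx$ for all $v\in V$, with $|\rho|\le5\lambda$ outside $B_a$;
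\item[\rm(iii)] $\|W\|^2=\frac52(1-\lambda)\,|B_a|\,|\epsilon|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $b>0$ by $b^2=\frac12(a^2+c^2)$, let $\mu:=(a/b)^3$, and set
\[
W:=U_a-2\mu U_b+\lambda U_c,\qquad
\rho:=\chi_a-2\mu\chi_b+\lambda\chi_c,\qquad
\kappa:=1-2\mu+\lambda .
\]
For $|x|>c$, formula \eqref{Ur} gives
\[
W=\tfrac52a^3(1-2+1)\,h\,x+\tfrac12a^3(a^2-2b^2+c^2)\,\nabla h=0.
\]
The identities in (i) and (ii) follow from \eqref{Ur} and \eqref{weak}. From $c^2/2\le b^2\le c^2$ we get $\lambda\le\mu\le3\lambda$, which gives the bounds on $1-\kappa$ and $\rho$. From $b^2\ge ac$ we get $\mu\le\sqrt\lambda$, so $\kappa\ge(1-\sqrt\lambda)^2\ge(1-a/c)^2$.

Finally, \eqref{weak} shows that $\langle U_r,U_s\rangle=\frac52|B_r|\,|\epsilon|^2$ for $r\le s$. Expanding the square and using $\mu|B_b|=\lambda|B_c|=|B_a|$, we find
\[
\|W\|^2=\tfrac52|B_a|\,|\epsilon|^2\left[(1+4\mu+\lambda)+2(-2\mu+\lambda-2\lambda)\right],
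\]
which is (iii).
\end{proof}

\section{Error estimate}\label{sec_error}

We can now prove the main result.

\begin{theorem}\label{thm_main}
There is an absolute constant $C$ such that, for all $R>1$, $0<a<\frac12$, and $\epsilon$, the effective viscosity of the lattice suspension satisfies
\[
\left|\hat\eta-\eta\left(1+\frac52\phi\right)\right|\le CK^4\eta\,\phi^2,
\qquad K=\min\left\{R,\frac1{1-2a}\right\}.
\]
\end{theorem}

We deduce the theorem from a pair of explicit bounds in which neither the lattice nor the shape of the container plays a role.

\subsection{Lower and upper bounds for the effective viscosity}

\begin{proposition}\label{prop_bounds}
Let $c>a$, and suppose that the balls $B(x^l,c)$ are disjoint and contained in $\Omega$. Then, with $\lambda=(a/c)^3$,
\begin{equation}\label{bounds}
-160\,\lambda\phi\ \le\ \frac{\hat\eta}{\eta}-1-\frac52\phi\ \le\ \frac{25\,\lambda\phi}{(1-a/c)^4}.
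\end{equation}
\end{proposition}

\begin{proof}
Take $W$, $\rho$, and $\kappa$ from Lemma \ref{lem_W}, and let $\Psi(x):=\sum_lW(x-x^l)$. The terms of this sum are supported in the disjoint balls $B(x^l,c)$. Hence $\Psi\in V_\Omega$, $e(\Psi)=\kappa\epsilon$ in $\Omega_B$, and $\|\Psi\|^2=\frac52(1-\lambda)|\Omega_B|\,|\epsilon|^2$.

The field $z:=\Psi-\kappa w$ satisfies $e(z)=0$ in $\Omega_B$, so it is orthogonal to $w$ by \eqref{orth}. Therefore
\begin{equation}\label{pyth}
\kappa^2\|w\|^2=\|\Psi\|^2-\|z\|^2,\qquad\|z\|^2=\langle\Psi,z\rangle .
\end{equation}
We evaluate $\langle\Psi,z\rangle$ by Lemma \ref{lem_W}(ii). The particles contribute nothing, because $e(z)$ vanishes on them, and so
\[
\|z\|^2=\frac52\sum_l\int_{a<|x-x^l|<c}\rho(x-x^l)\,\epsilon:e(z)\,dx
\le\frac{25}2\lambda\,|\epsilon|\,\big(N|B_c|\big)^{1/2}\,\|z\| .
\]
Since $\lambda N|B_c|=|\Omega_B|$, it follows that $\|z\|^2\le\frac{625}4\lambda\,|\Omega_B|\,|\epsilon|^2$. Dividing the first identity in \eqref{pyth} by $|\Omega|\,|\epsilon|^2$ and recalling \eqref{excess}, we arrive at
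\[
\frac52\phi-160\,\lambda\phi\ \le\ \kappa^2\left(\frac{\hat\eta}\eta-1\right)\ \le\ \frac52\phi .
\]
This gives the lower bound in \eqref{bounds}, because $\kappa^2\le1$ and $\hat\eta\ge\eta$. It also gives the upper bound, because $\kappa^{-2}-1\le2(1-\kappa)\kappa^{-2}\le10\lambda(1-a/c)^{-4}$.
\end{proof}

\medskip
{\em Proof of Theorem \ref{thm_main}}.
Proposition \ref{prop_bounds} applies with $c=\frac12$, and then $\lambda=8a^3\le C\phi$ by \eqref{count}. This proves the theorem with $(1-2a)^{-1}$ in place of $K$.

It remains to prove it with $R$ in place of $K$. If $a\le\frac14$, this follows from $(1-2a)^{-1}\le2R$. If $a>\frac14$, then $\phi\ge1/C$, and it suffices to show that $\hat\eta\le C\eta R^4$. Let $\Psi$ be the field $W$ of Lemma \ref{lem_W} for the radii $R-\frac12$ and $R$, so that now $\kappa\ge(2R)^{-2}$. All particles lie in $B_{R-1/2}$, so again $e(\Psi)=\kappa\epsilon$ in $\Omega_B$, and \eqref{pyth} holds. Thus $\kappa^2\|w\|^2\le\|\Psi\|^2\le\frac52|\Omega|\,|\epsilon|^2$, and \eqref{excess} gives $\hat\eta\le\eta(1+40R^4)$.
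\qquad\endproof

\subsection{Range of validity}\label{sec_range}

The proof of Einstein's formula is complete. In this last section we show that the two corrections to the statement of \cite{hm} cannot be avoided. We begin with the growth of $\hat\eta$ near contact.

\begin{lemma}\label{lem_blowup}
If $K\ge4$, the lattice suspension satisfies
\[
\hat\eta\ge\frac{\eta}{C}\,\frac{\epsilon_{11}^2}{|\epsilon|^2}\,\log\left(1+\frac K4\right).
\]
\end{lemma}

\begin{proof}
Note that $R\ge4$. Take $j\in\Z^2$ with $|j|\le R/2$, and $y\in\R^2$ with $s:=|y-j|<\frac12$. The chord $\ell:=\Omega\cap(\R\times\{y\})$ has length $L=2\sqrt{R^2-|y|^2}\in[R,2R]$. The number of particles centered on $\R\times\{j\}$ differs by at most $1$ from $2\sqrt{(R-1)^2-|j|^2}$, and hence by at most $C$ from $L$. Each of them covers a portion of $\ell$ of length $2\sqrt{(a^2-s^2)_+}\ge4(a^2-s^2)$. So the part of $\ell$ in the fluid has length
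\[
L_F\le(1-4a^2+4s^2)L+C\le CR\left(s^2+K^{-1}\right).
\]
The function $e_{11}(u)=\partial_1u_1$ vanishes in the particles, and its integral along $\ell$ is $\epsilon_{11}L$ by the boundary condition. By the Cauchy--Schwarz inequality,
\[
\int_\ell e_{11}(u)^2\,dx_1\ge\frac{\epsilon_{11}^2L^2}{L_F}\ge\frac{\epsilon_{11}^2R}{C\,(s^2+K^{-1})}.
\]
The integral of $(s^2+K^{-1})^{-1}$ over the disk $|y-j|<\frac12$ is $\pi\log(1+K/4)$. These disks are disjoint and there are at least $R^2/C$ of them. Summing over $j$ and dividing by $|\Omega|\,|\epsilon|^2$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor_range}
Let $S$ be a set of pairs $(a,R)$ with $0<a<\frac12$ and $R>1$, and suppose that $\epsilon_{11}\ne0$.
\begin{itemize}
\item[\rm(a)] Inequality \eqref{hm} holds on $S$ with a single constant if and only if $K$ is bounded on $S$.
\item[\rm(b)] The same inequality with $\phi_0=\frac{4\pi}3a^3$ in place of $\phi$ holds on $S$ with a single constant if and only if $K$ and $(R^2\phi_0)^{-1}$ are both bounded on $S$.
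\end{itemize}
The ``if'' statements hold for every $\epsilon$, with constants independent of $\epsilon$.
\end{corollary}

\begin{proof}
Either inequality implies that $\hat\eta/\eta$ is bounded on $S$, and then so is $K$ by Lemma \ref{lem_blowup}. Suppose now that $K$ is bounded on $S$. Theorem \ref{thm_main} gives $\hat\eta/\eta=1+\frac52\phi+O(\phi^2)$ uniformly on $S$, which proves (a). It also shows that the inequality in (b) is equivalent to $\phi_0-\phi=O(\phi_0^{3/2})$. By \eqref{count}, this is equivalent to $R^{-1}=O(\phi_0^{1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dg} {\sc M.~Duerinckx and A.~Gloria}, {\em On Einstein's Effective Viscosity Formula}, Mem. Eur. Math. Soc. 7, EMS Press, 2023; arXiv:2008.03837.

\bibitem{einstein} {\sc A.~Einstein}, {\em Eine neue Bestimmung der Molek\"uldimensionen}, Ann. Phys., 19 (1906), pp.~289--306; correction, 34 (1911), pp.~591--592.

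\bibitem{eshelby} {\sc J.~D.~Eshelby}, {\em The determination of the elastic field of an ellipsoidal inclusion, and related problems}, Proc. Roy. Soc. London Ser. A, 241 (1957), pp.~376--396.

\bibitem{fielding} {\sc S.~M.~Fielding}, {\em Simple and effective mechanical cloaking}, arXiv:2408.02323.

\bibitem{fa} {\sc N.~A.~Frankel and A.~Acrivos}, {\em On the viscosity of a concentrated suspension of solid spheres}, Chem. Eng. Sci., 22 (1967), pp.~847--853.

\bibitem{gv} {\sc D.~G\'erard-Varet}, {\em A simple justification of effective models for conducting or fluid media with dilute spherical inclusions}, arXiv:1909.11931.

\bibitem{gvhi} {\sc D.~G\'erard-Varet and M.~Hillairet}, {\em Analysis of the viscosity of dilute suspensions beyond Einstein's formula}, Arch. Ration. Mech. Anal., 238 (2020), pp.~1349--1411; arXiv:1905.08208.

\bibitem{gvho} {\sc D.~G\'erard-Varet and R.~M.~H\"ofer}, {\em Mild assumptions for the derivation of Einstein's effective viscosity formula}, Comm. Partial Differential Equations, 46 (2021), pp.~611--629; arXiv:2002.04846.

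\bibitem{hm} {\sc B.~M.~Haines and A.~L.~Mazzucato}, {\em A proof of Einstein's effective viscosity for a dilute suspension of spheres}, SIAM J. Math. Anal., 44 (2012), pp.~2120--2145. Statements are quoted from arXiv:1104.1102.

\bibitem{hashin} {\sc Z.~Hashin}, {\em The elastic moduli of heterogeneous materials}, J. Appl. Mech., 29 (1962), pp.~143--150.

\bibitem{hw} {\sc M.~Hillairet and D.~Wu}, {\em Effective viscosity of a polydispersed suspension}, J. Math. Pures Appl., 138 (2020), pp.~413--447; arXiv:1905.12306.

\bibitem{krm} {\sc J.~B.~Keller, L.~A.~Rubenfeld, and J.~E.~Molyneux}, {\em Extremum principles for slow viscous flows with applications to suspensions}, J. Fluid Mech., 30 (1967), pp.~97--125.

\bibitem{ns} {\sc B.~Niethammer and R.~Schubert}, {\em A local version of Einstein's formula for the effective viscosity of suspensions}, SIAM J. Math. Anal., 52 (2020), pp.~2561--2591; arXiv:1903.08554.

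\bibitem{ps} {\sc W.~Prager and J.~L.~Synge}, {\em Approximations in elasticity based on the concept of function space}, Quart. Appl. Math., 5 (1947), pp.~241--269.

\end{thebibliography}
\end{document}
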